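\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{section}
\newcommand{\XX}{\mathcal X}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\Qr}{\mathbf Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bF}{\mathbf F}
\newcommand{\Ddag}{\DD^{\dagger}_{\XX,\Qr}}
\newcommand{\DZ}{\DD^{\dagger}_{\XX,\Qr}({}^{\dagger}Z)}
\newcommand{\OZ}{\OO_{\XX,\Qr}({}^{\dagger}Z)}
\newcommand{\der}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary proof of the holonomicity of overconvergent
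$F$-isocrystals on smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve directe de l'holonomie des $F$-isocristaux
surconvergents sur une courbe lisse. Un argument de d\'eterminants \`a la
Borel--Dwork donne la finitude de la cohomologie de de Rham, d'o\`u l'on tire
une pr\'esentation finie sur $\DD^\dagger$. On n'utilise ni le th\'eor\`eme de
monodromie $p$-adique, ni la r\'eduction semi-stable, ni les th\'eor\`emes de
Christol et Mebkhout.
\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We give a direct proof that overconvergent $F$-isocrystals on a smooth curve
are holonomic. A determinant argument of Borel--Dwork type gives the finiteness
of de Rham cohomology, from which we obtain a finite presentation over
$\DD^\dagger$. The proof does not use the $p$-adic monodromy theorem,
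semistable reduction, or the theorems of Christol and Mebkhout.
\end{abstract}

\section*{Introduction}

Caro proved in \cite{Ca1} that an overconvergent $F$-isocrystal on a smooth
curve defines a holonomic arithmetic $\DD$-module, and Noot-Huyghe and Trihan
gave another proof in \cite[3.1]{NHT}. The difficulty is to establish coherence
over the sheaf of differential operators without poles. We prove this theorem
(\ref{main} below) from the foundations of the theory, by estimates on power
series and determinants.

The earlier proofs first construct a coherent model of the isocrystal across
the boundary, and then compare the two by a cohomological argument. In
\cite{Ca1} and \cite{NHT} the model is logarithmic and lives on a ramified
cover. It comes from semistable reduction (see \cite{MT}), hence from the
monodromy theorem of Andr\'e, Kedlaya and Mebkhout \cite{An,Ke,Me}. Caro and
Tsuzuki \cite{CT} follow this route in all dimensions. The shortest deduction
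known to us is Caro's later one \cite{Ca2}, which rests instead on the
algebraization and finiteness theorems of Christol and Mebkhout \cite{CM}, and
so on their theory of $p$-adic slopes and exponents. The analogue on a formal
disc is treated by Crew \cite{Cr2}.

Our proof needs no model, no information on the local structure of the
connection, and no cohomological operation on $\DD$-modules. It has two
independent steps. In Section~2 we show that an overconvergent $F$-isocrystal on
the affine line has finite-dimensional cohomology. Modulo the derivatives of
polynomials of degree $\le N$, any sufficiently long family of sections spans a
volume exponentially small in $N$. Frobenius prevents the last volumes which
are not so small from dropping suddenly, and Cramer's rule then turns
approximate linear relations into exact ones. In Section~3, where Frobenius
plays no role, we show that finiteness of cohomology allows one to eliminate all
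but finitely many polar terms from the Spencer presentation. Section~4 puts the
two steps together.

The finiteness statement itself is well known. It follows from \cite{CM}, or
from \cite{Cr1} and the monodromy theorem, and Qin \cite{Qin} has recently given
a proof in all dimensions using analytic stacks and solid functional analysis.
Our argument for it is modelled on the rationality criterion of Borel and Dwork
\cite{Dw}. The operator $\psi$ and the continuation of solutions by Frobenius
are also Dwork's, and the determinant estimate is of the kind used in
\cite{Se}. That global finiteness controls coherence is an idea of Caro
\cite[2.3.2]{Ca1}, who applies it once a coherent model is given. Truncating a
differential operator to polar parts goes back to Robba's generalized index
\cite{Ro}, and the exponential in \ref{delta} is borrowed from the usual proof
of Kashiwara's theorem.

\section{Notation and generalities}

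\subsection{Notation and reminders}\label{recall}

Let $k$ be a perfect field of characteristic $p$, $W=W(k)$ and $K=W[1/p]$. Let
$\XX$ be a proper smooth formal curve over $W$, with special fibre $X$. We may
and do assume $X$ connected. Let $Z$ be a divisor of $X$, $U=X\setminus Z$, and
$\UU\subset\XX$ the corresponding open set. We use Berthelot's sheaves $\Ddag$,
$\OZ$ and $\DZ$ \cite{Be1}. Let $E$ be an overconvergent isocrystal on $U$, and
put $\EE=sp_*E$. Apart from the local descriptions in \ref{local}, we quote only
the following facts.

\begin{enumerate}
\item[(a)] The sheaf of rings $\Ddag$ is coherent. The connection of $\EE$
extends by continuity to an action of $\DZ$, and $\EE|_\UU$ is coherent over
both $\OO_{\UU,\Qr}$ and $\DD^\dagger_{\UU,\Qr}$ \cite[3.6, 4.1, 4.4]{Be1}. A
Frobenius structure on $E$ induces one on the $\Ddag$-module $\EE$
\cite[\S4]{Be2}.
\item[(b)] A coherent $F$-$\Ddag$-module which is $\OO_{\XX,\Qr}$-coherent on a
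dense open set is holonomic \cite[5.3.5]{Be3}. Indeed, its characteristic
variety lies in the union of the zero section and finitely many fibres.
\item[(c)] If $Z\ne\emptyset$, then $\Gamma(\XX,\OZ)$ is the Monsky--Washnitzer
$K$-algebra of $U$, and $\EE$ comes by extension of scalars from the finite
projective module $\Gamma(\XX,\EE)$. A Frobenius structure on $E$ is a
horizontal isomorphism between this module and its pullback by any chosen lift
of Frobenius \cite[\S7]{Cr1}. A finite \'etale map of smooth affine curves lifts
to a finite \'etale map of these algebras, along which lifts of Frobenius
extend. Restriction of scalars then gives the direct image of $F$-isocrystals
(\cite{MW}, \cite[\S5]{Ts}).
\end{enumerate}

Since $K$ is discretely valued, the Hahn--Banach theorem holds over $K$. Vectors
and matrices carry the maximum of the norms of their entries. The letter $C$
denotes a constant, which may change from line to line.

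\subsection{Descriptions in a local coordinate}\label{local}

Suppose that $\EE$ is free over $\OZ$, with basis $e_1,\dots,e_n$. Let $z\in Z$.
Choose an affine open $\VV=\operatorname{Spf}A^\circ$ meeting $Z$ only in $z$,
with an \'etale coordinate $t$ whose reduction vanishes exactly at $z$. Put
$\der=d/dt$ and $\der^{[m]}=\der^m/m!$. Write $A^\circ=S^\circ\oplus tA^\circ$
with $S^\circ$ a finite free $W$-module, and give $A=A^\circ[1/p]$ and
$S=S^\circ[1/p]$ the $p$-adic norm.

The ring $B=\Gamma(\VV,\OZ)$ consists of the sums $f=\sum_{l\ge0}a_lt^{-l}$ with
$a_l\in A$ tending to $0$ exponentially. There is a unique such expression with
$a_l\in S$ for $l\ge1$. Using it, put
\[
f_+=a_0,\qquad f_-=f-f_+,\qquad |f|_r=\sup_l|a_l|e^{rl}\quad(r\ge0).
\]
Reducing an arbitrary expression to this one does not increase the supremum.
Hence $|fg|_r\le|f|_r|g|_r$ and $|\der^{[m]}f|_r\le e^{rm}|f|_r$. The elements
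of $\widetilde D=\Gamma(\VV,\DZ)$ are uniquely written
\[
Q=\sum_{m\ge0}\der^{[m]}f_m,\qquad f_m\in B,\qquad
\|Q\|_r:=\sup_me^{rm}|f_m|_r<\infty\ \text{ for some }r>0,
\]
and $D=\Gamma(\VV,\Ddag)$ is defined by the condition $f_m\in A$
\cite[2.4, 4.2]{Be1}. By Leibniz's rule it makes no difference on which side the
coefficients are written, and $\|\cdot\|_r$ is submultiplicative.

On $M=\Gamma(\VV,\EE)=B^n$ we have $\der x=dx/dt+Gx$ for a matrix $G$ over $B$.
Overconvergence \cite[4.4]{Be1} says that, for every $\eps>0$, we have
$|\der^{[j]}e_i|_s=O(e^{\eps j})$ for all small $s>0$. By Leibniz's rule, for
such $s\le\eps$,
\begin{equation}\label{oc}
|\der^{[j]}x|_s\le Ce^{\eps j}|x|_s\qquad(x\in M,\ j\ge0).
\end{equation}

Put $\bM=\widetilde D\ot_BM\simeq\widetilde D^n$. Its elements are the series
$\xi=\sum\der^{[m]}\ot x_m$ such that
\[
\|\xi\|_{r,s}:=\sup_me^{sm}|x_m|_r
\]
is finite for some $r,s>0$. Define $\widetilde D$-linear maps
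$\mu:\bM\to M$ and $\delta:\bM\to\bM$ by
\[
\mu(Q\ot x)=Qx,\qquad\delta(Q\ot x)=Q\der\ot x-Q\ot\der x .
\]
All this applies equally to an affine open $\VV'\subset\VV$, with the same $S$
if $z\in\VV'$ and with $S=0$ otherwise. We recall the Spencer presentation, with
its proof.

\begin{lem}\label{spencer}
The sequence $\bM\xrightarrow{\delta}\bM\xrightarrow{\mu}M\to0$ is exact.
\end{lem}

\begin{proof}
Clearly $\mu$ is onto and $\mu\delta=0$. For $\xi=\sum\der^{[m]}\ot x_m$,
telescoping gives
\[
\xi-1\ot\mu(\xi)=\delta\Bigl(\sum_{m\ge1}\ \sum_{i+j=m-1}
\frac{i!\,j!}{m!}\,\der^{[i]}\ot\der^{[j]}x_m\Bigr),
\]
provided the series converges. We have $|i!j!/m!|\le m^2$. If $\|\xi\|_{r,r}$ is
finite, apply \eqref{oc} with $\eps=r/2$. The general term then has
$\|\cdot\|_{s,s}$-norm $O(m^2e^{-rm/2})$.
\end{proof}

\section{Finiteness of cohomology on the affine line}

In this section, for a power series $x=\sum x_mT^m$ over $K$ and a real number
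$r$, we write $|x|_r=\sup|x_m|e^{rm}$ and $|x|=|x|_0$. Let $R$ be the ring of
series with $|x|_r<\infty$ for some $r>0$. Let $q>1$ be a power of $p$ and
$\sigma$ the corresponding Frobenius automorphism of $K$.

\begin{thm}\label{finite}
Let $\nabla$ be a connection on $R^n$ and $\theta=T\nabla_{d/dT}$. Suppose that
$\theta\varphi=q\varphi\theta$ for a map $\varphi(x)=\Phi\,x^\sigma(T^q)$ with
$\Phi\in GL_n(R)$. Then $\nabla$ has finite-dimensional kernel and cokernel.
\end{thm}

A horizontal section is determined by its value at $0$, so only the cokernel is
at issue. Put $V=TR^n$. Multiplication by $T$ identifies the cokernel with
$V/\theta R^n$. It therefore suffices to show that $V/\theta V$ is
finite-dimensional.

\subsection{Two uses of Frobenius}

Replacing $\varphi$ by $\varphi^2$, we assume $q\ge4$. Write $\theta=T\,d/dT+G$,
so that $G(0)=0$. Replacing the basis by its image under $\varphi$ changes $G$
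into $qG^\sigma(T^q)$. After doing so often enough we have $|G|<1$. We can then
fix $r>0$ with
\[
|G|_r\le1,\qquad|\Phi^{-1}|_r<\infty .
\]
Thus $|\theta x|_s\le|x|_s$ for $0\le s\le r$. Let
$V_r=\{x\in V:|x|_r<\infty\}$, and let $P_N\subset V$ be the space of polynomial
vectors of degree $\le N$.

Every $x\in R^n$ is uniquely of the form $\sum_{0\le i<q}T^i\varphi(x_{(i)})$.
Put $\psi x=x_{(0)}$. The map $\psi$ is $\sigma^{-1}$-linear and preserves $V$.
From the definition and the identity
$\theta(T^i\varphi y)=T^i\varphi((i+q\theta)y)$ we get
\begin{equation}\label{psi}
|\psi x|_{qs}\le C|x|_s\quad(0\le s\le r),\qquad\psi\theta=q\theta\psi .
\end{equation}
In particular $\psi V_r\subset V_r$, and each element of $V$ is sent into $V_r$
by some power of $\psi$.

\begin{lem}\label{frob}
\begin{enumerate}
\item[(i)] The map induced by $\psi$ on $V/\theta V$ is injective.
\item[(ii)] For every $\eps>0$ there is $C_\eps$ such that
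$|y|\le C_\eps e^{\eps N}|\theta y|$ for all $N$ and all $y\in P_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $0<i<q$ we have $|q|<|i|$, so a geometric series inverts $i+q\theta$ on
$R^n$. Hence $T^i\varphi(x_{(i)})\in\theta V$. If also $\psi x=\theta y$ with
$y\in V$, then $\varphi(x_{(0)})=\theta(q^{-1}\varphi y)$, and so
$x\in\theta V$.

(ii) Let $Y$ be the formal matrix solution of $\theta Y=0$ with $Y(0)=1$. Both
$Y$ and $Y^{-1}$ converge near $0$. By uniqueness of solutions,
$\Phi\,Y^\sigma(T^q)=Y\Phi(0)$. So if $Y^{\pm1}$ converge for $|T|<\rho<1$, they
converge for $|T|<\rho^{1/q}$. They therefore converge for $|T|<1$. Now
$Y^{-1}y$ has no constant term and $T\frac d{dT}(Y^{-1}y)=Y^{-1}\theta y$. Since
$|1/m|\le m$, we obtain
\[
e^{-\eps N}|y|\le|y|_{-\eps}\le C|Y^{-1}y|_{-\eps}
\le C|Y^{-1}\theta y|_{-\eps/2}\le C|\theta y|.\qedhere
\]
\end{proof}

\subsection{Volumes}

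For the rest of this section $N$ runs through the powers of $2$. A sequence
indexed by $N$ is \emph{negligible} if it is $O(e^{-cN})$ for some $c>0$. Let
$\Lambda_N$ be the set of linear forms $\ell$ on $V$ which vanish on
$\theta P_N$ and satisfy $|\ell(x)|\le|x|$. For a family $x=(x_1,\dots,x_d)$ of
elements of $V$, put
\[
\nu_N(x)=\max_{\ell_1,\dots,\ell_d\in\Lambda_N}|\det(\ell_i(x_j))| .
\]
The maximum exists because the valuation is discrete, and
$\nu_{2N}(x)\le\nu_N(x)\le\prod|x_j|$. For $d=1$, Hahn--Banach shows that
$\nu_N(x)$ is the distance from $x$ to $\theta P_N$. We call the family $x$
negligible if the sequence $\nu_N(x)$ is.

\begin{lem}\label{vol}
\begin{enumerate}
\item[(i)] A negligible element of $V$ lies in $\theta V$.
\item[(ii)] If $rd>n\log p$, every family of $d$ elements of $V_r$ is
negligible.
\item[(iii)] For every family $x$ there is $C$ such that
$\nu_N(\psi x)\le C\max(\nu_{2N}(x),e^{-rN})$ for all $N$.
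\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $y_N\in P_N$ with $|x-\theta y_N|$ negligible. By \ref{frob}(ii),
$|y_{2N}-y_N|$ is negligible. As $y_{2N}-y_N$ has degree $\le2N$, the sequence
$y_N$ converges for $|\cdot|_s$ when $s>0$ is small. Its limit $y\in V$
satisfies $\theta y=x$.

(ii) Let $e_1,\dots,e_n$ be the basis of $R^n$. Form a square matrix by
evaluating the $nN$ coefficient forms of degrees $1,\dots,N$, followed by
$\ell_1,\dots,\ell_d\in\Lambda_N$, on the $nN$ vectors $\theta(T^me_i)$,
$1\le m\le N$, followed by $x_1,\dots,x_d$. The $\ell_i$ vanish on $\theta P_N$,
and $\theta(T^me_i)\equiv mT^me_i$ modulo $T^{m+1}$. So the determinant is
$(N!)^n\det(\ell_i(x_j))$.

By row operations, replace each $\ell_i$ by its composite with the projection
onto the terms of degree $>N$. With respect to $|\cdot|_r$, this new form has
norm $\le e^{-rN}$, a coefficient form of degree $m$ has norm $e^{-rm}$, and
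$\theta(T^me_i)$ has norm $\le e^{rm}$. The determinant is bounded by the
product of the norms of the forms and vectors. Since $|N!|\ge p^{-N}$, we find
\[
\nu_N(x)\le p^{nN}e^{-rdN}\prod_j|x_j|_r .
\]

(iii) Let $\ell\in\Lambda_N$ and $y\in P_{2N}$. The value
$\ell(\psi\theta y)=q\ell(\theta\psi y)$ depends only on the terms of degree
$>N$ in $\psi y$. By \eqref{psi} and \ref{frob}(ii) with $\eps=r/2$,
\[
|\ell(\psi\theta y)|\le e^{-qrN}|\psi y|_{qr}\le Ce^{-(q-2)rN}|y|
\le Ce^{-rN}|\theta y| .
\]
So the linear form $\sigma\circ\ell\circ\psi$ has norm $\le C$, and its
restriction to $\theta P_{2N}$ has norm $\le Ce^{-rN}$. Extending this
restriction by Hahn--Banach, we can write
$\sigma\circ\ell\circ\psi=p^{-a}(\ell'+\ell'')$ with $\ell'\in\Lambda_{2N}$,
with $\ell''$ of norm $\le e^{-rN}$, and with $a$ independent of $N$ and $\ell$.
Do this for each $\ell_i$ and expand the determinant by multilinearity.
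\end{proof}

The next lemma is the main point.

\begin{lem}\label{key}
Let $x=(x_1,\dots,x_d)$, $d\ge1$. Suppose that any $d+1$ of the $2d$ vectors
$x_j$, $\psi x_j$ form a negligible family, and that $\psi x$ is not negligible.
Then there is $\gamma$ such that $\nu_N(x)\ge N^{-\gamma}$ for all large $N$.
\end{lem}

\begin{proof}
After scaling, $|x_j|\le1$ and $|\psi x_j|\le1$. Put $a_N=\nu_N(x)$ and
$b_N=\nu_N(\psi x)$; both are $\le1$. There are $C\ge1$ and $c>0$, now fixed,
such that for large $N$
\begin{equation}\label{two}
b_N\le\max(Ca_{2N},e^{-cN}),\qquad b_Na_{2N}\le\max(a_Nb_{2N},e^{-cN}).
\end{equation}
The first inequality is \ref{vol}(iii). For the second, choose
$\ell\in\Lambda_N^d$ realizing $b_N$ and $\ell'\in\Lambda_{2N}^d$ realizing
$a_{2N}$. Evaluating $(\ell,\ell')$ on $(x,\psi x)$ gives a $2d\times2d$ matrix
$\Xi$ over $W$. Its minors of order $d+1$ are negligible, by hypothesis. The
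ideal they generate contains the minors of order $2$ of $\bigwedge^d\Xi$: by the
theory of elementary divisors it suffices to check this for diagonal $\Xi$,
where it is clear. Up to sign, one of the latter minors is
\[
\det\ell(\psi x)\,\det\ell'(x)-\det\ell(x)\,\det\ell'(\psi x),
\]
and the second inequality follows.

As $b_N$ is not negligible, we can choose $N_0$, with \eqref{two} valid for
$N\ge N_0$, such that $\lambda:=b_{N_0}/C>e^{-cN_0/2}$. Note that
$\lambda\le1$. We prove by induction on $m$ that, for $N=2^mN_0$,
\[
b_N\ge C\lambda a_N\qquad\text{and}\qquad b_N\ge C\lambda^{m+1}.
\]
This holds for $m=0$. Assume it for $m$. Since $m+1\le2^m$, we have
$\lambda^{2m+2}>e^{-cN}$. Thus $b_N>e^{-cN}$, and the first inequality of
\eqref{two} gives $a_{2N}\ge\lambda^{m+1}$. Then $b_Na_{2N}>e^{-cN}$, and the
second gives
\[
b_{2N}\ge(b_N/a_N)\,a_{2N}\ge C\lambda a_{2N}\ge C\lambda^{m+2}.
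\]
This completes the induction. Along the way we have shown that
$a_{2^{m+1}N_0}\ge\lambda^{m+1}$ for all $m$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $d\ge0$ be the least integer such that, for some $i$, every family of $d+1$
elements of $V'=\psi^iV_r$ is negligible. It exists by \ref{vol}(ii). We show
that the image of $V'$ in $V/\theta V$ has dimension $\le d$. This gives
$\dim V/\theta V\le d$, because a power of $\psi$ sends any finite subset of $V$
into $V'$, and $\psi$ preserves linear independence in $V/\theta V$ by
\ref{frob}(i).

If $d=0$, apply \ref{vol}(i). Otherwise, by minimality, there is a family
$x=(x_1,\dots,x_d)$ in $V'$ such that $\psi x$ is not negligible. As
$\psi V'\subset V'$, Lemma \ref{key} gives $\nu_N(x)\ge N^{-\gamma}$ for large
$N$. For each such $N$, choose $\ell_{N,1},\dots,\ell_{N,d}\in\Lambda_N$
realizing $\nu_N(x)$.

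Let $v\in V'$. There are unique $\alpha_{N,j}\in K$ such that these $d$ forms
vanish on $v_N=v-\sum_j\alpha_{N,j}x_j$. Adjoining to them an arbitrary element
of $\Lambda_N$ shows that
\[
\nu_N(x)\,\nu_N(v_N)\le\nu_N(x_1,\dots,x_d,v).
\]
So $\nu_N(v_N)$ is negligible, and hence so is $\nu_{2N}(v_N-v_{2N})$. Cramer's
rule for the forms $\ell_{2N,1},\dots,\ell_{2N,d}$ now shows that
$|\alpha_{2N,j}-\alpha_{N,j}|$ is negligible. Thus $\alpha_{N,j}$ has a limit
$\alpha_j$, and $|\alpha_j-\alpha_{N,j}|$ is negligible. It follows that
$v-\sum\alpha_jx_j$ is negligible. By \ref{vol}(i) it lies in $\theta V$.
\end{proof}

\section{Coherence of isocrystals with finite cohomology}

We return to the notation of Section~1, and put
$\Gamma^i=\Gamma(\XX,\EE\ot\Omega^i_\XX)$. No Frobenius structure is assumed in
this section.

\begin{thm}\label{coherent}
Suppose that $Z\ne\emptyset$, that $\EE$ is free over $\OZ$, and that
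$\nabla:\Gamma^0\to\Gamma^1$ has finite-dimensional kernel and cokernel. Then
$\EE$ is a coherent $\Ddag$-module.
\end{thm}

We keep these hypotheses throughout the section. Fix a basis of $\EE$ and, at
each $z\in Z$, data as in \ref{local}.

\subsection{The connection on polar parts}

Let $M^-=\{x_-:x\in M\}$ be the space of polar parts at $z$. For $w\in M^-$ put
$\der_-w=(\der w)_-$ and $t_-w=(tw)_-$. Then $|t_-w|_r\le e^{-r}|w|_r$.

On $\Gamma^i$, let $|\cdot|_r$ be the maximum over $z\in Z$ of the norms of
\ref{local}, with $\Omega^1$ trivialized by $dt$. In each of the spaces
$L=M^-,\Gamma^0,\Gamma^1$, the elements with $|x|_r<\infty$ form a Banach space
$L_r$ for $r>0$, and $L=\bigcup_{r>0}L_r$. To see that $\Gamma^i_r$ is complete,
note that $|\cdot|_0$ is the $p$-adic norm over $\UU$, because $U$ is integral.
A Cauchy sequence therefore converges on $\UU$ and on each $\VV$, and the limits
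glue.

Call a linear map $u$ between such spaces \emph{bounded} if for each $r>0$ there
are $r'>0$ and $C$ such that $|ux|_{r'}\le C|x|_r$. Call it \emph{smoothing} if
$r'$ can be chosen independent of $r$. It is enough to check either condition
for small $r$. Smoothing maps form a two-sided ideal among bounded maps, and we
write $\equiv$ for congruence modulo this ideal. A bounded map is \emph{almost
invertible} if it has a bounded two-sided inverse modulo this ideal.

\begin{prop}\label{polar}
The operator $\der_-$ is almost invertible on $M^-$.
\end{prop}

\begin{proof}
First, any bounded map $u:L\to L'$ with finite-dimensional kernel and cokernel
is almost invertible. This is the open mapping theorem. Indeed, by adding
finite-dimensional summands to $L$ and $L'$ and using Hahn--Banach for
$|\cdot|_0$, we reduce to the case where $u$ is bijective. Then $L'_r$ is the
union of the continuous images of the countably many Banach spaces
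$L_{1/m}\cap u^{-1}(L'_r)$. By the theorems of Baire and Banach, one of them
maps isomorphically onto $L'_r$. So $u^{-1}$ is bounded.

This applies to $\nabla$. It also applies to the maps
$\rho_i:\Gamma^i\to\bigoplus_zM_z^-$ which take polar parts. Indeed, $\rho_i$
comes from an exact sequence of sheaves
\[
0\to(\Omega^i_{\XX,\Qr})^n\to\EE\ot\Omega^i_\XX\to\bigoplus_zM_z^-\to0
\]
whose last term is supported on $Z$ and whose first term has finite-dimensional
cohomology, as $\XX$ is proper.

For $x\in\Gamma^0$, the component at $z$ of $\rho_1\nabla x-\der_-\rho_0x$ is
$(Gx_+)_-$. Fix $r_0>0$ with $|G|_{r_0}<\infty$ at every $z$. Then
$|(Gx_+)_-|_{r_0}\le|G|_{r_0}|x|_0$, so $\rho_1\nabla\equiv\der_-\rho_0$. Hence
$\der_-$ is almost invertible on $\bigoplus_zM_z^-$. It is block diagonal, so
the diagonal blocks of an almost inverse are almost inverses on the summands.
\end{proof}

\subsection{The Spencer map on polar parts}

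Fix $z$. Let $\Delta\subset D$ be the commutative ring of operators
$\sum\der^{[m]}a_m$ with $a_m\in K$. For an integer $N\ge0$, let $\Pi_N$ be the
$\Delta$-linear projector of $\bM$ which keeps, in each $x_m$, the terms in
$t^{-l}$ with $l>N$. It satisfies
\begin{equation}\label{tail}
\|\Pi_N\xi\|_{r,s}\le e^{-rN}\|\xi\|_{2r,s}.
\end{equation}
Its kernel $\bL_N$ is the free $D$-module with basis $1\ot t^{-N}e_i$. Put
$\bM^-=\Pi_0\bM$, so that $\bM=\bL_0\oplus\bM^-$. On $\bM^-$ the map
$\Pi_0\delta$ is
\[
\delta_-=\der\ot1-1\ot\der_- .
\]

A $\Delta$-linear endomorphism $u$ of $\bM^-$ is called bounded if for each
$r>0$ there are $r'>0$ and $C$ such that $\|u\xi\|_{r',s}\le C\|\xi\|_{r,s}$ for
all sufficiently small $s>0$. Smoothing and almost invertible maps are then
defined as before. If an endomorphism $u$ of $M^-$ has one of these three
properties, so does $1\ot u$.

\begin{prop}\label{delta}
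The operator $\delta_-$ is almost invertible on $\bM^-$.
\end{prop}

\begin{proof}
The series $J^{\pm1}=\sum_j(\pm1)^j\der^{[j]}\ot t_-^j$ converge for the operator
norm of $\|\cdot\|_{r,s}$ when $s<r$, and have norm $\le1$. They define mutually
inverse bounded maps. Taking polar parts in
$\der(t^jw)=jt^{j-1}w+t^j\der w$ gives
\[
\der_-t_-^j-t_-^j\der_-=jt_-^{j-1}-c_j,\qquad
c_jw=\bigl(G\,(t^jw)_+\bigr)_- .
\]
If $w=\sum_{l\ge1}w_lt^{-l}$ with $w_l\in S^n$, then
$c_jw=\sum_{l\le j}t_-^{j-l}(Gw_l)_-$. For $r\le r_0$ it follows that
\[
|c_jw|_{r_0}\le|G|_{r_0}\max_{l\le j}e^{-r_0(j-l)}|w_l|
\le|G|_{r_0}\,e^{-rj}|w|_r .
\]
So $\sum_j\der^{[j]}\ot c_j$ is smoothing. Since
$j\der^{[j]}=\der\,\der^{[j-1]}$, we obtain
\[
(1\ot\der_-)J-J(1\ot\der_-)\equiv(\der\ot1)J .
\]
This says that $\delta_-\equiv-J(1\ot\der_-)J^{-1}$, and \ref{polar} applies.
\end{proof}

\begin{lem}\label{neumann}
Let $c$ be a smoothing endomorphism of $\bM^-$. Then $1-\Pi_Nc$ is bijective for
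large $N$. For each $\xi\in\bM$ there is $r>0$ such that
$\|(1-\Pi_Nc)^{-1}\Pi_N\xi\|_{r,s}\to0$ as $N\to\infty$, for all small $s$.
\end{lem}

\begin{proof}
Let $r'$ be as in the definition of smoothing, and let $r\le r'/2$. By
\eqref{tail}, $\Pi_Nc$ has norm $\le Ce^{-rN}$ for $\|\cdot\|_{r,s}$, uniformly
in small $s$. This is $<1$ for large $N$. Moreover $\|c\eta\|_{r,s}$ is finite
for any $\eta\in\bM^-$ and small $s$. So the series $\sum_i(\Pi_Nc)^i\eta$
converges for every $\eta$, and defines the inverse. For large $N$ we get
$\|(1-\Pi_Nc)^{-1}\Pi_N\xi\|_{r,s}\le e^{-rN}\|\xi\|_{2r,s}$, and it remains to
take $r$ small enough that the last norm is finite.
\end{proof}

\subsection{A finite presentation}

\begin{proof}[Proof of Theorem \ref{coherent}]
By \ref{recall}(a), it suffices to give a finite presentation of $\EE$ on $\VV$.
By \ref{delta} there is a bounded $H$ with $\delta_-H=1-c$ and
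$H\delta_-=1-c'$, where $c$ and $c'$ are smoothing. For large $N$, both
$1-\Pi_Nc$ and $1-\Pi_Nc'$ are bijective, and we put
\[
h=H(1-\Pi_Nc)^{-1}\Pi_N:\bM\to\bM^- .
\]
If $\eta=(1-\Pi_Nc)^{-1}\Pi_N\xi$, then $\Pi_N\eta=\eta$, so
$\Pi_N\delta H\eta=\eta-\Pi_Nc\eta=\Pi_N\xi$. Thus
\begin{equation}\label{section}
\Pi_N\delta h=\Pi_N .
\end{equation}
By \ref{neumann} we can fix $N$ so large that
$\|h\delta(1\ot e_i)\|_{r,r}<1$ for all $i$ and all small $r$.

\emph{Generators.} By \eqref{section}, $\xi-\delta h\xi\in\bL_N$ for every
$\xi\in\bM$. So \ref{spencer} gives an exact sequence of $D$-modules
\[
\bR\xrightarrow{\ \delta\ }\bL_N\xrightarrow{\ \mu\ }M\to0,\qquad
\bR=\delta^{-1}(\bL_N)=\ker(\Pi_N\delta).
\]

\emph{Relations.} We show that $\bR$ is finitely generated. The elements
$u_i=(1-h\delta)(1\ot e_i)$ lie in $\bR$, by \eqref{section}. Consider the
endomorphism of $\bM=\bL_0\oplus\bM^-$ given by
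\[
\sum Q_i\ot e_i+\eta\longmapsto\sum Q_iu_i+\eta\qquad(Q_i\in D,\ \eta\in\bM^-).
\]
For every small $r$ it differs from the identity by a map of norm $<1$ for
$\|\cdot\|_{r,r}$, so it is surjective. Hence $\bM=\sum Du_i+\bM^-$, and
\[
\bR=\sum Du_i+\bR^-,\qquad\text{where }\bR^-=\bR\cap\bM^- .
\]
The $\Delta$-module $\bF=\bL_N\cap\bM^-$ is free of finite rank. For
$\xi\in\bR^-$ we have $\delta_-\xi\in\bF$, and therefore
\[
(1-\Pi_Nc')\xi=H\delta_-\xi+(1-\Pi_N)c'\xi\in H\bF+\bF .
\]
So $\bR^-$ is contained in a finitely generated $\Delta$-submodule of $\bM^-$.
It is also the image of that submodule under $1-h\delta$, which is a
$\Delta$-linear projector of $\bM^-$ onto $\bR^-$. Thus $\bR^-$ is generated
over $\Delta\subset D$ by finitely many elements $u_{n+1},\dots,u_m$.

\emph{Passage to sheaves.} The generators $t^{-N}e_i$ and the relations
$\delta u_1,\dots,\delta u_m$ define a complex
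\[
(\DD^\dagger_{\VV,\Qr})^m\to(\DD^\dagger_{\VV,\Qr})^n\to\EE|_\VV\to0 .
\]
We check that it is exact on sections over each affine open $\VV'\subset\VV$. If
$z\in\VV'$, then $\bM^-$, $\delta_-$ and $\bR^-$ are unchanged, and the argument
above applies with the same $H$, $N$ and $u_i$. If $z\notin\VV'$, then over
$\VV'$ we have $\widetilde D=D$ and $\bL_N=\bM$. The elements $u_1,\dots,u_n$
form a basis of $\bM$, being at distance $<1$ from the basis $1\ot e_i$, and
exactness is Lemma \ref{spencer}.
\end{proof}

\section{General case}

\begin{thm}\label{main}
Let $k$ be a perfect field of characteristic $p$, $\XX$ a proper smooth formal
curve over $W(k)$, and $Z$ a divisor of its special fibre $X$. For every
overconvergent $F$-isocrystal $E$ on $U=X\setminus Z$, the module $\EE=sp_*E$ is
a coherent and holonomic $F$-$\Ddag$-module.
\end{thm}

\begin{proof}
By \ref{recall}(a) and (b), it suffices to prove coherence near $Z$, which we may
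assume nonempty. Removing finitely many points from $U$ does not change $\EE$
near the original divisor, so we are free to shrink $U$.

The projective module $\Gamma(\XX,\EE)$ becomes free after inverting a nonzero
function, which we may take of $p$-adic norm $1$. After removing the zeros of
its reduction, $\EE$ is free over $\OZ$.

Shrinking further, we may assume that $U$ is finite \'etale over
$\mathbf A^1_k$, by Abhyankar's trick \cite{Ab}, which we recall. Choose a
rational function $g$ on $X$ with a simple pole at each point of $Z$. It defines
a generically \'etale map to $\mathbf P^1$. Its finite branch values generate a
finite Galois-stable subgroup $\Sigma$ of $(\bar k,+)$. The polynomial
$\prod_{a\in\Sigma}(T-a)$ is additive and separable, so
$g_1=\prod_{a\in\Sigma}(g-a)$ is \'etale over $\mathbf G_m$. Then $g_1^p+1/g_1$
is a finite \'etale map from $g_1^{-1}(\mathbf G_m)\subset U$ to
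$\mathbf A^1_k$.

By \ref{recall}(c), $\Gamma^0$ is now a finite projective module over the ring
$R$ of Section~2, with a connection and a Frobenius structure relative to
$T\mapsto T^q$, and $\Gamma^1=\Gamma^0\,dT$. It is free, since $R$ is a principal
ideal domain by Weierstrass preparation. By Theorem \ref{finite},
$\nabla:\Gamma^0\to\Gamma^1$ has finite-dimensional kernel and cokernel. By
Theorem \ref{coherent}, $\EE$ is coherent.
\end{proof}

\begin{para}
Berthelot's conjecture D \cite[5.3.6]{Be3} asserts that a coherent
$F$-$\DZ$-module which is holonomic on $\UU$ is holonomic on $\XX$. For proper
curves it is deduced in \cite[4.3.5]{Ca1} and \cite[\S4]{NHT} from the statement
of Theorem \ref{main} and Berthelot's characterization of overconvergent
isocrystals. That deduction applies unchanged, and we do not repeat it.
\end{para}

\begin{thebibliography}{99}

\bibitem{Ab} S.~Abhyankar.
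Coverings of algebraic curves.
\emph{Amer. J. Math.} 79, p.~825--856, 1957.

\bibitem{An} Y.~Andr\'e.
Filtrations de type Hasse-Arf et monodromie $p$-adique.
\emph{Invent. Math.} 148, p.~285--317, 2002.

\bibitem{Be1} P.~Berthelot.
$\DD$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 29, p.~185--272, 1996.

\bibitem{Be2} P.~Berthelot.
$\DD$-modules arithm\'etiques II. Descente par Frobenius.
\emph{M\'em. Soc. Math. France} 81, 2000.

\bibitem{Be3} P.~Berthelot.
Introduction \`a la th\'eorie arithm\'etique des $\DD$-modules.
\emph{Ast\'erisque} 279, p.~1--80, 2002.

\bibitem{Ca1} D.~Caro.
Fonctions $L$ associ\'ees aux $\DD$-modules arithm\'etiques. Cas des courbes.
\emph{Compos. Math.} 142, p.~169--206, 2006.

\bibitem{Ca2} D.~Caro.
Stabilit\'e de l'holonomie sans structure de Frobenius: cas des courbes.
arXiv:1003.3759, 2010.

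\bibitem{CT} D.~Caro and N.~Tsuzuki.
Overholonomicity of overconvergent $F$-isocrystals over smooth varieties.
\emph{Ann. of Math.} 176, p.~747--813, 2012.

\bibitem{CM} G.~Christol and Z.~Mebkhout.
Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques IV.
\emph{Invent. Math.} 143, p.~629--672, 2001.

\bibitem{Cr1} R.~Crew.
Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 31, p.~717--763, 1998.

\bibitem{Cr2} R.~Crew.
Arithmetic $\DD$-modules on a formal curve.
\emph{Math. Ann.} 336, p.~439--448, 2006.

\bibitem{Dw} B.~Dwork.
On the rationality of the zeta function of an algebraic variety.
\emph{Amer. J. Math.} 82, p.~631--648, 1960.

\bibitem{Ke} K.~S.~Kedlaya.
A $p$-adic local monodromy theorem.
\emph{Ann. of Math.} 160, p.~93--184, 2004.

\bibitem{MT} S.~Matsuda and F.~Trihan.
Image directe sup\'erieure et unipotence.
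\emph{J. Reine Angew. Math.} 569, p.~47--54, 2004.

\bibitem{Me} Z.~Mebkhout.
Analogue $p$-adique du th\'eor\`eme de Turrittin et le th\'eor\`eme de la
monodromie $p$-adique.
\emph{Invent. Math.} 148, p.~319--351, 2002.

\bibitem{MW} P.~Monsky and G.~Washnitzer.
Formal cohomology I.
\emph{Ann. of Math.} 88, p.~181--217, 1968.

\bibitem{NHT} C.~Noot-Huyghe and F.~Trihan.
Sur l'holonomie de $\DD$-modules arithm\'etiques associ\'es \`a des
$F$-isocristaux surconvergents sur des courbes lisses.
\emph{Ann. Fac. Sci. Toulouse Math.} 16, p.~611--634, 2007. arXiv:0705.0416.

\bibitem{Qin} J.~Qin.
The arithmetic de Rham stack.
arXiv:2608.20203, 2026.

\bibitem{Ro} P.~Robba.
Indice d'un op\'erateur diff\'erentiel $p$-adique IV.
\emph{Ann. Inst. Fourier} 35, p.~13--55, 1985.

\bibitem{Se} J.-P.~Serre.
Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques.
\emph{Publ. Math. IH\'ES} 12, p.~69--85, 1962.

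\bibitem{Ts} N.~Tsuzuki.
Morphisms of $F$-isocrystals and the finite monodromy theorem for unit-root
$F$-isocrystals.
\emph{Duke Math. J.} 111, p.~385--418, 2002.

\end{thebibliography}
\end{document}
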